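\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,stmaryrd,mathtools,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bs}{\mathbf s}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bI}{\mathbf I}
\newcommand{\bt}{\mathbf t}
\newcommand{\ba}{\mathbf a}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\set}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator*{\Res}{Res}
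\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Keeping the flow single-valued]{Keeping the flow single-valued: the cut-and-join operators that satisfy topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hahn and Kramer attached a spectral curve to a lower triangular cut-and-join operator by means of a Hamiltonian flow. They proved topological recursion for a class of operators with one non-zero diagonal, and left the case of several diagonals open. We settle this case for all operators with polynomial symbol, that is, for arbitrary combinations of completed cycles of non-negative leakiness.

In the first part, we classify the polynomial Hamiltonians whose flow is single-valued. They form three explicit families.

In the second part, we show that each of them has exactly one quantisation whose Hurwitz numbers satisfy topological recursion, and that no other operator has this property. In two of the families, the spectral curves are typically transcendental and have infinitely many ramification points.
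\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Double Hurwitz numbers are matrix elements in Fock space of the exponential of a diagonal operator, the cut-and-join operator \cite{Oko00}. For large families of diagonal operators, their generating series are computed by the topological recursion of Eynard and Orantin \cite{EO07}, see \cite{BDKS24}.

Operators off the diagonal entered the subject with the leaky Hurwitz numbers of Cavalieri, Markwig and Ranganathan \cite{CMR25}. The distance $k$ to the main diagonal is called the leakiness. The $k$-leaky $r$-completed cycles operators $\mc F^k_r$ were introduced in \cite{AKL25}.

\subsection{Adding diagonals}
Hahn and Kramer \cite{HK26} considered general combinations $W$ of the $\mc F^k_r$ with $k\geq0$. Replacing $\mc F^k_r$ by $z^ks^r$ turns the leading part of $W$ into a Hamiltonian $H(z,s)$. They showed that the spectral curve is obtained by moving the graph $s=S(z)$ along the flow of $H$, where $S$ encodes the second ramification profile. Their main theorem \cite[Theorem 7.1]{HK26} establishes topological recursion for $H=z^kf(s)$, with $f$ rational and without repeated factors. Its proof is a chain of dualities adapted to this shape of $H$, and the extension to several diagonals is posed as a problem in \cite[Section 1.4]{HK26}. The later work \cite{WY26} on quasi-polynomiality also concerns a single diagonal.

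\subsection{Our results}
We determine all $W$ with polynomial symbol for which topological recursion holds along the flow (Theorem~\ref{Main}). Start from $(Z,s)=(z^N,s)$ and apply any finite number of substitutions
\[
s\mapsto s+R(Z),\qquad Z\mapsto Zf(s),
\]
with polynomials $R$ and $f$, arriving at $(\tilde Z,\tilde s)$. Then $H$ has a quantisation satisfying topological recursion \emph{if and only if} it is a polynomial in one of
\[
\tilde Z,\qquad \tilde s,\qquad \tilde s^2+\tilde Z .
\]
This quantisation is unique, and we give it explicitly. The answer is the same for every polynomial $S$ such that $H(z,S(z))$ is not constant. The listed Hamiltonians are exactly those whose spectral curves are single-valued, so there is no further obstruction in higher genus.

For example, $\psi(s)+z^kf(s)$ is on the list exactly when $\deg\psi\leq2$. Simple ramification with mixed leakiness is on the list exactly when the leakinesses lie in a set $\{0,N,2N\}$. Our method also covers rational $f$ with repeated factors (Proposition~\ref{Rational}). These require an $\hbar$-correction which is absent from \cite[Corollary 7.3]{HK26}, see Remark~\ref{Repeated}.

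The Hamiltonian point of view is due to \cite{HK26}, and our substitutions extend their chain of dualities. From the work of Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin we take three ideas. The $x$--$y$ swap is a formal Fourier transform of the fermionic kernel \cite{ABDKS23}, loop equations express regularity after this transform \cite{ABDKS25}, and logarithms need a specific $\hbar$-deformation \cite{ABDKS24}. We prove the forms of these facts that we need, in the WKB language of \cite{MF81}. The surface argument in Lemma~\ref{Surface} is of the kind used by Russell for field generators \cite{Rus75}. For other treatments of curves with infinite ramification, see \cite{BKW24,Wel26}.

\subsection{Future work}
The following questions are not answered here.
\begin{itemize}
\item We do not treat negative leakiness.
\item For rational symbols we only give a sufficient condition.
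\item Our negative results concern the spectral curve of \cite{HK26}, for which $dX/X$ is meromorphic. Allowing $X$ to be an arbitrary local coordinate may lead to a longer list.
\end{itemize}

\subsection{Organisation of the paper}
Section~\ref{Prelim} fixes the definitions. In Section~\ref{Classical} we classify single-valued flows and define their quantisations. In Section~\ref{Heis} we express all multidifferentials and loop equations through one formal differential operator. Section~\ref{TRSec} contains the main theorem and its proof, and Section~\ref{RatSec} treats rational data.

\section{Preliminaries}\label{Prelim}

\subsection{Notation}
We write $\set n=\{1,\dots,n\}$ and $\mc S(u)=(e^{u/2}-e^{-u/2})/u$. A dot denotes the derivative in the flow parameter $\beta$. \emph{Almost all} $\beta$ means all complex $\beta$ outside a countable set.

\subsection{Fock space formalism}
We use the charge zero Fock space \cite{MJD00}, with normally ordered operators $E_{i,j}$ for $i,j\in\mathbb Z+\frac12$. Put $J_m=\sum_lE_{l-m,l}$ and $J(X)=\sum_mJ_mX^m\,dX/X$.

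\begin{definition}
A \emph{cut-and-join operator} is an operator
\[
W=\frac1\hbar\sum_{k\geq0}\sum_l w_k\big(\hbar(l+\tfrac k2),\hbar\big)E_{l+k,l}
\]
whose \emph{symbol} $\sum_kz^kw_k(s,\hbar)$ lies in $\C[z,s]\llbracket\hbar^2\rrbracket$. Its \emph{dequantisation} $H(z,s)$ is the symbol at $\hbar=0$.
\end{definition}

The monomial $z^ks^r$ corresponds to $\hbar^{r-1}\mc F^k_r$, up to a central term, and constant symbols act as zero. We encode $W$ by the element
\[
\hat H=\sum_kz^{k/2}w_k(\hat s,\hbar)z^{k/2}=\sum_kz^kw_k(\hat s+\tfrac{k\hbar}2,\hbar),\qquad[\hat s,z]=\hbar z .
\]
For a polynomial $S(z)=\sum_{m\geq1}S_mz^m$, the \emph{multidifferentials} are the connected correlators
\[
\omega_n=\sum_{g\geq0}\hbar^{2g-2+n}\omega_{g,n}=\Big\langle J(X_1)\cdots J(X_n)\,e^{\beta W}e^{\sum_mS_mJ_{-m}/(m\hbar)}\Big\rangle^\circ .
\]
The parameter $\beta$ counts the vertices of the tropical covers. Following \cite{HK26}, the \emph{spectral curve} $(X,y)=(e^x,y)$ is defined by
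\begin{equation}\label{Flow}
\dot x=-\partial_yH(e^x,y),\qquad\dot y=\partial_xH(e^x,y),\qquad(X,y)|_{\beta=0}=(z,S(z)).
\end{equation}
The origin is a fixed point of the flow. So for each $\beta$, both $X$ and $y$ are holomorphic near $z=0$, and $X$ is a local coordinate there. With $E(z)=H(z,S(z))$ we have
\begin{equation}\label{Jac}
H(X,y)=E(z),\qquad \partial_zx\;\dot y-\partial_zy\;\dot x=E'(z).
\end{equation}
\emph{We assume throughout that $E$ is not constant.} This just says that the flow moves the curve. In particular $dy\not\equiv0$ for almost all $\beta$.

\subsection{Topological recursion}
Suppose that $dx$ and $dy$ extend meromorphically to the $z$-plane. Let $\Sigma=\PP^1$ if both are rational and $\Sigma=\C$ otherwise, and let $B=dz_1dz_2/(z_1-z_2)^2$. Let $\mc P\subset\Sigma$ be the set of zeroes of $dx$ at which $dx\,dy$ has at most a simple pole. These are the zeroes that are special in the sense of \cite{ABDKS25}.

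As in \cite{HK26}, we use the recursion in the form given in \cite[Section 2]{ABDKS25}. Define points $z_\pm$ formally by $x(z_\pm)=x(z)\pm u\hbar/2$, and set
\begin{align*}
\mc T_n(z_{\set n})&=\sum_{m\geq1}\frac1{m!}\int_{z_-}^{z_+}\!\!\cdots\int_{z_-}^{z_+}\Big(\omega_{m+n}(\tilde z_{\set m},z_{\set n})-\delta_{n,0}\delta_{m,2}\frac{d\tilde x_1d\tilde x_2}{(\tilde x_1-\tilde x_2)^2}\Big),\\
\mc W_n&=\frac{dx}{u\hbar}\,e^{\mc T_0-uy}\sum_{\set n=\bigsqcup A_i}\prod_i\mc T_{|A_i|}(z_{A_i}),
\qquad\quad \mc M=\sum_{j\geq0}\Big(-d\frac1{dy}\Big)^j[u^j].
\end{align*}
For $2g-1+n>0$, the form $\bar\omega_{g,n+1}=\omega_{g,n+1}-[\hbar^{2g-1+n}]\mc M\mc W_n$ is exact in $z$ and only involves multidifferentials with smaller $2g-2+n$. The recursion is
\begin{equation}\label{TR}
\omega_{0,1}=y\,dx,\qquad\omega_{0,2}=B,\qquad
\omega_{g,n+1}(z_0,z_{\set n})=\sum_{a\in\mc P}\Res_{z=a}\Big(\int^zB(\cdot,z_0)\Big)\bar\omega_{g,n+1}(z,z_{\set n}).
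\end{equation}
Each summand is the principal part of $\bar\omega_{g,n+1}$ at $a$. At a simple zero of $dx$ where $dy$ is holomorphic and non-zero, it equals the Eynard--Orantin residue \cite{ABDKS25}.

If $\mc P$ is infinite, the sum means the limit of $\sum_{|a|<r}$ as $r\to\infty$ through some set of radii of lower density greater than $\frac12$. Two such sets have unbounded intersection, so the sum has at most one value.

\begin{definition}\label{DefTR}
The pair $(W,S)$ \emph{satisfies topological recursion} if $dx$ and $dy$ extend meromorphically to $\C$ for every $\beta$, and for almost all $\beta$ the $\omega_{g,n}$ with $(g,n)\neq(0,1)$ extend meromorphically to $\Sigma^n$ and \eqref{TR} holds.
\end{definition}

\section{Single-valued Hamiltonian flows}\label{Classical}

\subsection{Formal set-up}
Let $h=\sum_kZ^kc_k(s)$ be a non-constant polynomial with irreducible generic fibre. Write $C_\lambda$ for the smooth completion of the fibre $h=\lambda$, with $\lambda$ generic. We say that $h$ has the \emph{Painlev\'e property} if the vector field
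\[
V=Z\,(\partial_Zh\,\partial_s-\partial_sh\,\partial_Z)
\]
is holomorphic on $C_\lambda$.

\begin{definition}
A \emph{word} consists of polynomials $R_1,f_1,\dots,R_L,f_L$ in one variable, with $L\geq1$ and $f_j\neq0$, and a \emph{type} $h_L\in\{Z,\ s,\ s^2+Z\}$. Put
\[
s_j=s_{j-1}+R_j(Z_{j-1}),\qquad Z_j=Z_{j-1}f_j(s_j),
\]
and define polynomials $h_j$ by $h_j(Z_j,s_j)=h_L(Z_L,s_L)$. The word is \emph{reduced} if:
\begin{enumerate}[(a)]
\item $R_j$ is non-constant for $j>1$, and $f_j$ is non-constant for $j<L$;
\item in type $Z$ with $L>1$, the polynomial $f_L$ is non-constant;
\item whenever $f_j$ is non-constant, the leading coefficient of $h_j$ in $Z$ is constant.
\end{enumerate}
\end{definition}

In type $s$, condition (c) forces $f_L$ to be constant. The substitutions are birational and preserve $d\log Z\wedge ds$, so they preserve the Painlev\'e property. The three types have this property, and hence so does $h_0$ for any word.

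\subsection{Results}
In the next three lemmas, $h$ has the Painlev\'e property.

\begin{lemma}\label{Genus}
The curve $C_\lambda$ is rational, and $\deg c_0\leq2$.
\end{lemma}

\begin{proof}
We may assume that $h$ depends on $s$. The field $V$ vanishes at the $\deg c_0$ points of the affine fibre with $Z=0$. If $c_0$ is constant, put $\mu=\max_{k\geq1}(\deg c_k)/k>0$. The Newton polygon gives a branch with $s\to\infty$ and $Z\sim\gamma s^{-\mu}$. On it all monomials of $h$ are bounded, so $V(\log Z)=-\partial_sh\to0$, and again $V$ has a zero. A non-zero holomorphic vector field with a zero exists only in genus zero, and it has at most two zeroes.
\end{proof}

\begin{lemma}\label{Divis}
Let $N\geq1$ and $T\in\C[z]$. Suppose that $g(z,\varepsilon)=h(z^N,T(z)+\varepsilon)$ has positive degree in $z$, and that its leading coefficient in $z$ vanishes at $\varepsilon=0$. Then each monomial $z^k\varepsilon^j$ of $g$ has $Nj\geq k$. In particular, $g(z,0)$ is constant.
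\end{lemma}

\begin{proof}
The curve $g=\lambda$ has a branch with $z\to\infty$ and $\varepsilon\to0$. At the corresponding point of $C_\lambda$, choose a local coordinate $t$ with $Z=t^{-a}$. Then $s$ is a Laurent series in $t$ depending holomorphically on $\lambda$. Since $T(z)$ contains only non-positive powers of $t$ and $\varepsilon\to0$, the series $\varepsilon$ is the part of $s$ with positive exponents:
\[
\varepsilon=\eta(\lambda)t+O(t^2).
\]
The one-form dual to $V$ is $-dZ/(Z\partial_sh)=a\,\partial_\lambda\varepsilon\,dt/t$. It has no zeroes, so $\eta'\neq0$.

Now $\varepsilon\sim\eta(\lambda)z^{-N/a}$, so $\eta(\lambda)$ is a root of the polynomial attached to the edge of the Newton polygon of $g-\lambda$ on which $k-jN/a$ is maximal. This polynomial must depend on $\lambda$, so the edge contains the origin. Hence $Nj\geq ak$ for all monomials.
\end{proof}

\begin{lemma}\label{Surface}
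Suppose that $m=\deg_sh\geq1$ and that the coefficient $\ell(Z)$ of $s^m$ is not constant. Then after some substitution $s\mapsto s+R(Z)$, the leading coefficient of $h$ in $Z$ is not constant.
\end{lemma}

\begin{proof}
Factor $h-\lambda=\ell(Z)\prod_i(s-\sigma_i)$ in Puiseux series at $Z=\infty$. Choose the substitution so that $\sigma_i=O(Z^n)$ for all $i$, with the integer $n\geq0$ as small as possible. If $n=0$, the leading coefficient in $Z$ has degree $m$, and we are done.

Suppose $n\geq1$. Complete the plane to the Hirzebruch surface with chart $(1/Z,s/Z^n)$. The poles of $h$ are the fibre $D_Z=\{Z=\infty\}$ and the section $D_s=\{s=\infty\}$, with $D_Z^2=0$ and $D_s^2=-n$. Blow up base points of $h$ until it becomes a morphism to $\PP^1$. By Lemma~\ref{Genus} this is a $\PP^1$-fibration. Its fibre over $\infty$ is reducible, and so contains a $(-1)$-curve. We rule out all candidates.

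An exceptional curve of self-intersection $-1$ carried no further base point. It therefore meets the generic fibre, and is not contained in a fibre. A zero of $\ell$ gives a base point on $D_s$, so the transform of $D_s$ has self-intersection at most $-2$. Finally, the generic fibre meets $D_Z$, and the transform of $D_Z$ is a $(-1)$-curve only if one blow-up separates the two. In that case all branches pass through one base point $s/Z^n=\gamma$, and none is tangent to $D_Z$. This means $\sigma_i-\gamma Z^n=O(Z^{n-1})$ for all $i$, contradicting the choice of $n$.
\end{proof}

\begin{theorem}\label{Words}
A polynomial $h$ has the Painlev\'e property if and only if $h=\gamma h_0+\gamma'$ for a reduced word and constants $\gamma\neq0$ and $\gamma'$.
\end{theorem}

\begin{proof}
Let $h$ have the Painlev\'e property. As long as $m\geq1$ and $\ell$ is not constant, we perform the following step. First apply Lemma~\ref{Surface}. If $c$ is a root of the leading coefficient in $Z$, then Lemma~\ref{Divis} with $N=1$ and $T=c$ shows that $h$ is a polynomial in $Z(s-c)$ and $s$. Repeating this, we write $h$ as a polynomial in $Zf(s)$ and $s$ with constant leading coefficient, where $f$ is not constant.

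This replaces $c_k$ by $c_k/f^k$, so either $m$ drops or $\ell$ becomes constant. The process therefore stops. At that point $m=0$, or $\ell$ is constant and $m=\deg c_0\leq2$. Up to affine changes of $h$, there are three cases.

If $m=0$, then $h=Z$ by irreducibility. If $m=1$, then $h=s+R(Z)$. If $m=2$, then $h=(s+R(Z))^2+\mu Z-\nu^2Z^2$ with $(\mu,\nu)\neq(0,0)$, because the generic fibre is irreducible and rational. With $s'=s+R-\nu Z$, this reads $h=s'^2+Z(2\nu s'+\mu)$.

In the last two cases one more step reaches the type. If its $R$ is constant and there is a previous step, then its $f$ is constant too, and we merge the two steps. If no step was needed at all, we take $R_1=0$ and $f_1=1$. The resulting word is reduced. The converse was noted above.
\end{proof}

We use Rothstein's theorem \cite{Rot50} in the following form. Let $U$ be a disc, and consider a holomorphic function on $\{|z|<\varepsilon\}\times U$. If it extends meromorphically to $z\in\C$ for each fixed point of $U$, then it extends meromorphically to $\C\times U$.

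\begin{proposition}\label{Necessary}
Suppose that $dx$ and $dy$ extend meromorphically to $\C$ for every $\beta$. Then $H=F(h(z^N,s))$, where $F$ is a polynomial and $h$ has the Painlev\'e property. Here $N$ is the greatest common divisor of the exponents of $z$ in $H$, or $1$ if $z$ does not occur.
\end{proposition}

\begin{proof}
By Stein factorisation we can write $H$ in this form, with $h$ having irreducible generic fibre. If $H$ depends on only one variable we are done, so assume that it does not. Then only finitely many fibres of $H$ contain a line parallel to a coordinate axis.

Fix $\beta$. Continuation around a loop in the $z$-plane acts by $(X,y)\mapsto(\zeta X,y+b)$ for constants $\zeta$ and $b$, and preserves the equation $H(X,y)=E(z)$. The Zariski closure of an infinite subgroup of $\C^*\times\C$ contains one of the two factors. So $(\zeta,b)$ has finite order, since otherwise infinitely many fibres would contain such lines. Thus $b=0$, and for the same reason the order of $\zeta$ is at most $D=\deg_zH$.

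It follows that $y$ is meromorphic and that $X^{D!}$ is single-valued. The latter is meromorphic as well, since $X$ is a root of the polynomial $H(\cdot,y)-E$. By Rothstein's theorem, $y$ and $X^{D!}$ are meromorphic in $(z,\beta)\in\C^2$.

Now fix a generic $z$. The trajectory $(Z,s)=(X^N,y)$ is an integral curve of a non-zero multiple of $V$ on a generic $C_\lambda$. Suppose that $V$ has a pole, and continue the trajectory towards it. In a suitable local coordinate there, $\beta-\beta_0=t^e$ with $e\geq2$. Multiplying $t$ by a primitive $e$-th root of unity fixes $s$ and $Z^{D!}$. So it multiplies $Z$ by a $D!$-th root of unity $\zeta$, and $\zeta\neq1$ because $(Z,s)$ is generically injective on $C_\lambda$. Hence infinitely many irreducible fibres are invariant under the same map $Z\mapsto\zeta Z$. This gives $h(\zeta Z,s)=h(Z,s)$, contradicting the choice of $N$.
\end{proof}

\subsection{Quantisation}
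Fix $N\geq1$. For $f=\gamma\prod_c(s-c)^{a_c}$, with distinct roots $c$, put
\begin{equation}\label{fhat}
\hat\psi_f=\frac{\log\gamma}N+\sum_c\frac{a_c}{N\,\mc S(N\hbar\partial_s/a_c)}\log(s-c),\qquad
\hat f=e^{N\mc S(N\hbar\partial_s)\hat\psi_f}.
\end{equation}
For a polynomial $f$ this is
\[
\hat f=\gamma\prod_c\prod_{i=1}^{a_c}\Big(s-c+\frac{2i-1-a_c}{2a_c}N\hbar\Big).
\]
In particular, $\hat f=f$ if $f$ has no repeated factors.

\begin{definition}
Given a reduced word, put $\hat Z_0=z^N$, $\hat s_0=\hat s$, and
\[
\hat s_j=\hat s_{j-1}+R_j(\hat Z_{j-1}),\qquad\hat Z_j=\hat Z_{j-1}\hat f_j(\hat s_j+\tfrac{N\hbar}2).
\]
A cut-and-join operator is \emph{admissible} if, up to a constant in $\C\llbracket\hbar^2\rrbracket$, we have
\[
\hat H=F\big(h_L(\hat Z_L,\hat s_L)\big)
\]
for some $N$, some reduced word, and some polynomial $F$.
\end{definition}

Such an element is fixed by the anti-involution that fixes $z$ and $\hat s$ and negates $\hbar$. So its symbol is even in $\hbar$, and it does define a cut-and-join operator.

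\section{Cut-and-join as Heisenberg flow}\label{Heis}

\subsection{Canonical pairs}
From now on, an \emph{operator} is a series $A=A_0+\hbar A_1+\cdots$ of differential operators on half-densities in $z$, where $A_0$ is a function. It is holomorphic or meromorphic if all its coefficients are. A holomorphic function of $A$ is defined by Cauchy's formula, expanding the resolvent in $\hbar$. We write $A^T$ for the transpose, and $A^\dagger$ for $A^T$ with $\hbar$ replaced by $-\hbar$. Let
\[
\nabla_x=(x')^{-1/2}\partial_z(x')^{-1/2}
\]
be the Lie derivative along $\partial_x$.

\begin{definition}
A \emph{canonical pair} consists of $\dagger$-invariant operators $\bx=x+O(\hbar)$ and $\by=y+O(\hbar)$ with $[\by,\bx]=\hbar$. An \emph{$x$-frame} for it is an operator $\D=1+O(\hbar)$ with
\[
\D\bx\D^{-1}=x,\qquad\D\by\D^{-1}=y+\hbar\nabla_x .
\]
A \emph{$y$-frame} is an $x$-frame for $(\by,-\bx)$. The pair is \emph{$x$-regular} or \emph{$y$-regular} at $p$ if it has such a frame that is holomorphic at $p$. The pair itself may be singular at $p$.
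\end{definition}

An operator commuting with $x$ is a function, and it is constant if it also commutes with $\nabla_x$. So frames are unique up to a factor in $1+\hbar\C\llbracket\hbar\rrbracket$. The commutation relation gives the standard identity
\begin{equation}\label{BCH}
e^{\kappa(\bx+\chi(\by))}=e^{\kappa\bx/2}\,e^{\kappa(\mc S(\kappa\hbar\partial)\chi)(\by)}\,e^{\kappa\bx/2}.
\end{equation}

\begin{lemma}\label{Frames}\leavevmode
\begin{enumerate}[(a)]
\item A pair that is holomorphic at $p$, with $dx(p)\neq0$, is $x$-regular at $p$.
\item The pairs $(\bx,\by)$ and $\big(g(\bx),\,g'(\bx)^{-1/2}\by g'(\bx)^{-1/2}\big)$ have the same $x$-frames. Adding $\hat\varphi(\bx)$ to $\by$, where $\hat\varphi=\varphi+O(\hbar^2)$ is even in $\hbar$, multiplies them by $\exp\big(\hbar^{-1}\int(\hat\varphi-\varphi)\,dx\big)$.
\item If $dx\,dy\not\equiv0$, there is an operator $\G=1+\sum_j\hbar^jG_j$ such that $\D$ is an $x$-frame if and only if $\G\D$ is a $y$-frame. In any local coordinate, $(x'y')^jG_j$ is a universal polynomial of weight $2j$ in $\partial$, $x^{(i+1)}/x'$ and $y^{(i+1)}/y'$, which have weights $1$, $i$ and $i$. In particular, $x$-regularity and $y$-regularity are equivalent where $dx\,dy$ has a pole of order at least two.
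\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $[\nabla_x^{l+1},x]=(l+1)\nabla_x^l$, we can solve $\D'\bx=x\D'$ order by order, with $\D'=1+O(\hbar)$ holomorphic. Then $\D'\by\D'^{-1}=y+\hbar\nabla_x+\hbar\varphi$ for a series of functions $\varphi$, and $\D=e^{\int\varphi\,dx}\D'$ satisfies both equations. So does $(\D^\dagger)^{-1}$. By uniqueness, the leading term of $\D$ has constant square, and we can normalise it to $1$.

(b) This is immediate for the pair $(x,y+\hbar\nabla_x)$.

(c) Define $(\G a)(z)$ as the normalised stationary phase expansion at $\tilde z=z$ of
\[
\int\exp\Big(\frac1\hbar\int_z^{\tilde z}(y-y(z))\,dx\Big)\,a(\tilde z)\sqrt{x'(\tilde z)y'(z)}\,d\tilde z .
\]
Integration by parts gives $\G(y+\hbar\nabla_x)=y\G$, and differentiation under the integral gives $\G x=(x-\hbar\nabla_y)\G$. The Hessian of the phase is $x'y'$, and Taylor expansion gives the shape of $G_j$. A polynomial of weight $2j$ has a pole of order at most $2j$, which proves the last claim.
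\end{proof}

Let $\hat P(\bx,\by)$ be either $\hat H$ evaluated at $(e^{\bx},\by)$, or a function of one of the two operators that is even in $\hbar$. Let $P$ be its leading term. The \emph{Heisenberg equations} are
\begin{equation}\label{HeisEq}
\hbar\dot\bx=[\bx,\hat P],\qquad\hbar\dot\by=[\by,\hat P].
\end{equation}
For canonical pairs, the right sides are $-\hbar\,\partial_y\hat P$ and $\hbar\,\partial_x\hat P$. So the leading terms follow the flow of $P$, and each further order obeys a linear ordinary differential equation in $\beta$. In particular, solutions are unique. Expand
\[
\hat P(x,y+\hbar\nabla_x)=P(x,y)+\hbar\Lambda+\hbar\mc L,\qquad\mc L=O(\hbar),
\]
where $\Lambda$ is the Lie derivative along $\partial_yP\,\partial_x$.

\begin{lemma}\label{Transport}
The solution of $\dot\D=\mc L\D$ that starts from an $x$-frame at $\beta=0$ is an $x$-frame for the solution of \eqref{HeisEq}.
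\end{lemma}

\begin{proof}
For $A=x$ and $A=y+\hbar\nabla_x$, the classical equations give $\dot A=[A,P/\hbar+\Lambda]$. Indeed, $[x,\Lambda]=\dot x$ and $[\nabla_x,P]+[y,\Lambda]=\dot y$, while $[\nabla_x,\Lambda]$ and $\dot\nabla_x$ are both the Lie derivative along $-(d\dot x/dx)\partial_x$. Therefore the operators $\D^{-1}A\D$ solve \eqref{HeisEq}.
\end{proof}

\subsection{Explicit formulae for multidifferentials}
The \emph{Hurwitz pair} is the solution of \eqref{HeisEq} for $\hat H$ that starts from $(\log z,\,S+\hbar\nabla_{\log z})$. Near $z=0$ the operator $\nabla_x$ is holomorphic for every $\beta$. So Lemma~\ref{Transport} provides an $x$-frame $\D$ that is holomorphic there.

Operators act on bi-half-densities by $\D\cdot A=(\D\otimes(\D^T)^{-1})A$. Put $K^0=\sqrt{dz_1dz_2}/(z_1-z_2)$. For a holomorphic differential operator $O$, the kernel $(O\otimes1-1\otimes O^T)K^0$ is holomorphic, as one checks on functions and on $\partial_z$. Hence $\D\cdot K^0-K^0$ is holomorphic wherever $\D$ is. We write $A|_\Delta$ for the restriction to the diagonal, after subtracting $K^0$ if $A$ has this pole. Finally, put
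\[
\mathsf w(A)=\exp\Big(\frac1\hbar\int_{z_-}^{z_+}y\,dx-uy\Big)A(z_+,z_-),
\]
where half-densities are trivialised by $\sqrt{dx}$.

\begin{proposition}\label{Det}
Let $K_0=K=\D\cdot K^0$, and for $n\geq1$ let
\[
K_n(z,\tilde z)=(-1)^n\sum_{\pi\in\mathfrak S_n}K(z,z_{\pi(1)})K(z_{\pi(1)},z_{\pi(2)})\cdots K(z_{\pi(n)},\tilde z).
\]
Then for all $n\geq0$,
\[
\omega_{n+1}=\delta_{n,0}\,\hbar^{-1}y\,dx+K_n|_\Delta,\qquad\mc W_n=\mathsf w(K_n).
\]
In particular, $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$.
\end{proposition}

\begin{proof}
We may assume $H(0,0)=0$. Give the one-particle space the basis $X^l\sqrt{dX/X}$. On it, $W$ acts as $\hat H/\hbar$ with $(z,\hat s)=(X,\hbar\nabla_{\log X})$, and $J_{-m}$ acts as $X^m$.

Put $\sigma=\int_0^zy\,dx$. The derivative in $\beta$ at fixed $X$ is $\partial_\beta|_z+\Lambda$ on half-densities, and by \eqref{Jac} it sends $\sigma$ to $E$. So for every $a(z)$, the half-density $\Psi=e^{\sigma/\hbar}\D a$, expanded in $X$, solves $\hbar\partial_\beta\Psi=\hat H\Psi$. At $\beta=0$ we have $\sigma=\sum_mS_mz^m/m$. Thus $a\mapsto\Psi$ is the action of the lower triangular group element in the definition of $\omega_n$.

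This element fixes the covacuum. The fermionic two-point function is therefore obtained from that of the vacuum by applying the element in one variable and its inverse transpose in the other. It equals $e^{(\sigma(z_1)-\sigma(z_2))/\hbar}K$.

The current is the fermionic bilinear at coinciding points. By the boson--fermion correspondence \cite{MJD00}, the bilinear at $(z_+,z_-)$ is
\[
\frac{dx}{u\hbar\,\mc S(u\hbar)}\;{:}\exp\int_{z_-}^{z_+}J\,{:}\,.
\]
Its connected correlator with $n$ currents is $e^{uy}\mc W_n$. Here the factor $\mc S(u\hbar)$ accounts for the difference between $dX_1dX_2/(X_1-X_2)^2$ and $dx_1dx_2/(x_1-x_2)^2$. Both formulae now follow from Wick's theorem.
\end{proof}

\begin{lemma}\label{Loop}
For all $n\geq0$ we have $\mc M\mc W_n=(\G\cdot K_n)|_\Delta$.
\end{lemma}

\begin{proof}
We work near a point where $dx\,dy\neq0$, and first show that $\mc M\mathsf w(A)=(\G\cdot A)|_\Delta$ for holomorphic $A$. Both sides are series of bidifferential operators, so we may take $A=a\otimes b$. With $\by=y+\hbar\nabla_x$ we have $e^{uy}\mathsf w(A)=(e^{u\by/2}a)(e^{u\by^T/2}b)$. For a polynomial $\varphi$, modulo total derivatives of bidifferential expressions,
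\[
\varphi(y)\,\mc M\mathsf w(A)\equiv\varphi(\partial_u)\big(e^{uy}\mathsf w(A)\big)\big|_{u=0}\equiv b\,\varphi(\by)a\equiv\varphi(y)\,(\G\cdot A)|_\Delta .
\]
So the difference of the two sides, viewed as a differential operator in $b$, has a transpose that annihilates all $\varphi(y)$. It is therefore zero. This proves the lemma for $n\geq1$.

For $n=0$, apply the identity to $A=(x_1-x_2)K$. We have
\[
\mathsf w(A)=u\hbar\,\mathsf w(K),\qquad\G\cdot A=(x_1-x_2-\hbar\nabla_{y_1}-\hbar\nabla_{y_2})(\G\cdot K),
\]
so that
\[
dx-\hbar\,d\frac{\mc M\mathsf w(K)}{dy}=dx-\hbar\,d\frac{(\G\cdot K)|_\Delta}{dy}.
\]
Thus the two sides of the lemma differ by $\gamma\,dy$, with $\gamma$ constant. Adding a holomorphic kernel to $K$ does not change $\gamma$, so we can compute it for $K=\sqrt{dx_1dx_2}/(x_1-x_2)$. In the coordinate $x$, the coefficient $[\hbar^j]\gamma$ is then a universal polynomial in $(y')^{\pm1},y'',\dots$ with zero derivative, hence a number. It is homogeneous of degree $-j-1$ in $y$, so it vanishes.
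\end{proof}

\section{Topological recursion for several diagonals}\label{TRSec}

This section is devoted to the following theorem.

\begin{theorem}\label{Main}
Let $W$ be a cut-and-join operator with dequantisation $H$, and let $S\in z\C[z]$ be such that $H(z,S(z))$ is not constant. Then $(W,S)$ satisfies topological recursion if and only if $W$ is admissible.

Moreover, the following are equivalent:
\begin{enumerate}[(1)]
\item $dx$ and $dy$ extend meromorphically to $\C$ for every $\beta$;
\item $H=F(h_0(z^N,s))$ for some word, some $N\geq1$, and some polynomial $F$;
\item $H$ is the dequantisation of an admissible operator.
\end{enumerate}
The operator in (3) is unique.
\end{theorem}

\begin{example}
Let $H=\psi(s)+z^kf(s)$ with $k\geq1$ and $f\neq0$. In Proposition~\ref{Necessary} we have $N=k$ and $\deg F=1$, so Lemma~\ref{Genus} requires $\deg\psi\leq2$. In that case the operator with symbol $\psi(s)+z^k\hat f(s)$ is admissible. The degrees $0$, $1$ and $2$ give the three types, and the setting of \cite[Theorem 7.1]{HK26} is degree $0$.
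\end{example}

\begin{example}
Simple ramification with mixed leakiness corresponds to $H=P(z)s^2$. Lemma~\ref{Divis} requires $P=a+bz^N+cz^{2N}$. Conversely, such an $H$ is a quadratic form in $s$ and $z^Ns$, so it satisfies (2). For $c\neq0$, the admissible symbol is $P(z)s^2-\frac14cN^2\hbar^2z^{2N}$.
\end{example}

\begin{example}
For $H=s^2+z$, $S=0$ and $\beta=1$, the curve is $X=z/\cosh^2\sqrt z$, $y=\sqrt z\tanh\sqrt z$. The set $\mc P$ consists of the infinitely many zeroes of $\cosh\sqrt z-\sqrt z\sinh\sqrt z$. At the origin, \eqref{TR} gives $\omega_{0,3}=4\sum_{a\in\mc P}a^{-5}\,dX_1dX_2dX_3$. By Newton's identities the coefficient is $\frac{68}{105}$, which is also the value obtained from the cut-and-join equation.
\end{example}

\begin{remark}\label{Repeated}
For $H=zs^2/2$ and $S=z$, the admissible symbol is $\frac z2(s^2-\hbar^2/16)$. All non-zero $\beta$ are equivalent by rescaling $z$, so for each of them the recursion gives $\omega_{1,1}=(-\beta/32+O(X))\,dX$. The uncorrected operator gives $O(X)\,dX$. So \cite[Corollary 7.3]{HK26}, which passes to repeated factors by a limit, needs the correction $\hat f$ when residues are taken only at zeroes of $dx$. The reason is that perturbing a multiple root of $f$ creates new zeroes of $dx$ near a pole. The same effect is known for Bousquet-M\'elou--Schaeffer numbers, see \cite{BDS20} and \cite[Example 5.9]{ABDKS25}.
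\end{remark}

Until Section~\ref{Final}, we assume that $W$ is admissible. We first solve the Heisenberg equations, and then study the frames of the Hurwitz pair at finite points and at infinity.

\subsection{Solving the flow}
Starting from the Hurwitz pair $(\bx_0,\bs_0)$, define canonical pairs by
\begin{equation}\label{Moves}
\bs_j=\bs_{j-1}+R_j(\bZ_{j-1}),\qquad\bx_j=\bx_{j-1}+\hat\psi_{f_j}(\bs_j),\qquad\bZ_j=e^{N\bx_j}.
\end{equation}
By \eqref{BCH}, the Hamiltonian is $F(h_L(\bZ_L,\bs_L))$, and all these operators obey \eqref{HeisEq}.

At $\beta=0$, the leading terms $Z_j$ and $s_j$ are polynomials in $z$, with $Z_j(0)=0$. No $f_j(s_j)$ vanishes identically, as otherwise $Z_L$, $s_L$ and $E$ would be constant. So the $Z_j$ are not constant.

\begin{lemma}\label{Angle}
Let $(\bx,\bs)$ be a canonical pair, and put $\bZ=e^{N\bx}$ and $\bI=(\bs^2+\bZ)^{1/2}$. Then
\begin{equation}\label{AngleDef}
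e^{\pm N\bth/2}=\bI^{1/2}\bZ^{-1/2}(\bI\mp\bs)\bI^{-1/2}
\end{equation}
defines a canonical pair $(\bth,\bI)$, and
\begin{equation}\label{AngleInv}
\bZ^{1/2}=\bI^{1/2}\sech(N\bth/2)\,\bI^{1/2},\qquad\bs=-\bI^{1/2}\tanh(N\bth/2)\,\bI^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=N\hbar$ and $\ba_\pm=\bZ^{-1/2}(\bI\mp\bs)$. From $\bs\bZ^{-1/2}=\bZ^{-1/2}(\bs-\kappa/2)$ and $[\bI^2,\bs]=-\kappa\bZ$ we get $\bI^2\ba_\pm=\ba_\pm(\bI\pm\kappa/2)^2$. Hence $\bI\ba_\pm=\ba_\pm(\bI\pm\kappa/2)$, and
\[
\ba_-\ba_+=\bZ^{-1}\big((\bI-\bs)(\bI+\tfrac\kappa2)+(\bs-\tfrac\kappa2)(\bI-\bs)\big)=1 .
\]
So \eqref{AngleDef} is consistent and $[\bI,\bth]=\hbar$. Adding and subtracting its two equations gives \eqref{AngleInv}. Therefore $\cosh(N\bth/2)$ is $\dagger$-invariant, and so is $\sinh(N\bth/2)=\frac2\kappa[\bI,\cosh(N\bth/2)]$.
\end{proof}

In type $s^2+Z$, apply the lemma to $(\bx_L,\bs_L)$ and put $G(I)=F(I^2)$. In type $s$, put $(\bth,\bI)=(\bx_L,\bs_L)$ and $G=F$. The flow for time $\beta$ is then
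\begin{equation}\label{Solution}
\begin{aligned}
(\bx_L,\bs_L)&\mapsto\big(\bx_L,\ \bs_L+N\beta\,\bZ_LF'(\bZ_L)\big)&&\text{in type }Z,\\
(\bth,\bI)&\mapsto\big(\bth-\beta G'(\bI),\ \bI\big)&&\text{in the other types.}
\end{aligned}
\end{equation}
Undoing \eqref{Moves}, we see that the coefficients of $\bZ_j$ and $\bs_j$ are rational in $z$, $\beta$, and, outside type $Z$, in $I$ and $e^{N\beta G'(I)}$. In type $s^2+Z$ they do not depend on the choice of square root $I$, by the symmetry $(\bth,\bI)\mapsto(-\bth,-\bI)$. So they are meromorphic in $(z,\beta)\in\C^2$. In particular, condition (1) of Theorem~\ref{Main} holds.

\subsection{The finite points}
Consider a canonical pair for which $e^{N\bx}$ and $\by$ are meromorphic at $p$. We call it \emph{good} at $p$ if it is of one of the following kinds:
\begin{itemize}
\item[(h)] it is holomorphic at $p$, and $dx$ and $dy$ do not both vanish there;
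\item[(x)] it is $x$-regular at $p$, and $dx$ has a pole there;
\item[(y)] it is $y$-regular at $p$, and $y$ has a pole there.
\end{itemize}
By Lemma~\ref{Frames}(c), kinds (x) and (y) are equivalent when both $dx$ and $y$ have poles. By parts (a) and (c) of that lemma,
\begin{equation}\label{Good}
\text{a good pair is $y$-regular at $p$ if $p\in\mc P$, and $x$-regular otherwise.}
\end{equation}

\begin{lemma}\label{Local}\leavevmode
\begin{enumerate}[(a)]
\item Adding a polynomial in $e^{N\bx}$ to $\by$ preserves kinds (h) and (x), and sends kind (y) to kind (x) or (y).
\item Adding $\pm\hat\psi_f(\by)$ to $\bx$ preserves kind (y). It preserves kinds (h) and (x) if $\log f(y)$ is holomorphic at $p$.
\item If $y(p)$ is a zero or a pole of $f$ and $dy(p)\neq0$, the same move sends kind (h) to kind (x).
\end{enumerate}
\end{lemma}

\begin{proof}
The claims about preserving kind (h) are clear.

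(b) We may assume that $f$ is not constant. The $y$-frame is multiplied by $\exp(\mp\hbar^{-1}\int(\hat\psi_f-\psi_f)\,dy)$, where $\psi_f=\frac1N\log f$. This is holomorphic at a pole of $y$, as the integrand is $O(y^{-2})\,dy$. For kind (x), view the move as the time one flow of a function of $\by$. At all times $dx$ has a pole at $p$ with the same leading term, so $\nabla_x$ and $\mc L$ are holomorphic there. By Lemma~\ref{Transport}, the $x$-frame stays holomorphic.

(a) The $x$-frames do not change, which settles all cases where $dx$ has a pole. For kind (y) with $x$ holomorphic, use the flow argument of (b) with $x$ and $y$ exchanged.

(c) By (b), we need only treat the factor of $f$ at $c=y(p)$. Then the new operator is
\[
\bx'=\bx-\Big(\frac1{\kappa\,\mc S(\kappa\hbar\partial)}\log\Big)(\by-c),\qquad\kappa=\pm N/a_c .
\]
Put $\bt=e^{-\kappa\bx'}$. Two applications of \eqref{BCH} give
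\begin{equation}\label{Trick}
\bt=e^{-\kappa\bx/2}(\by-c)e^{-\kappa\bx/2},\qquad e^{\kappa\bx}=\bt^{-1/2}(\by-c)\bt^{-1/2}.
\end{equation}
By Lemma~\ref{Frames}(b), the pair $(\bx',\by)$ has the same $x$-frames as $(\bt,-e^{\kappa\bx}/\kappa)$. The latter is holomorphic with $dt(p)\neq0$, so Lemma~\ref{Frames}(a) applies.
\end{proof}

\begin{proposition}\label{Finite}
For almost all $\beta$, the Hurwitz pair is good at every $p\in\C$.
\end{proposition}

\begin{proof}
At $p=0$ it is of kind (x). Let $Q$ be the finite set of zeroes of $E'$, of $h_0(z^N,S(z))$, and of $Z_L|_{\beta=0}$. For $p\in Q\setminus\{0\}$, the coefficients of $\bZ_0^{\pm1}$ and $\bs_0$ and the function $1/\partial_zZ_0$ are meromorphic on $\C^2$ and holomorphic near $(p,0)$. Each of their polar sets meets the line $z=p$ discretely. So the pair is of kind (h) for almost all $\beta$.

We next exclude countably many more $\beta$. Outside $Q$, and wherever they are holomorphic, both $(x_j,s_j)$ and $(\theta,I)$ are local coordinates on $\C^2$ by \eqref{Jac}. So the equations $f_j(s_j)=0$ and $\cosh(N\theta/2)=0$ define smooth curves there. We exclude the critical values of $\beta$ on these curves. Then $\partial_zs_j\neq0$ on the former, and $\partial_z\theta\neq0$ on the latter.

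Let $p\notin Q$. At time zero, $(\bx_L,\bs_L)$ is of kind (h) at $p$. By \eqref{Solution} this remains true at time $\beta$, except in type $s^2+Z$ at zeroes of $\cosh(N\theta/2)$.

At such a zero, $\bt=\bZ_L^{-1/2}$ is holomorphic by \eqref{AngleInv}, and $t$ is a local coordinate vanishing at $p$. As in Lemma~\ref{Frames}(a), conjugate by a holomorphic operator so that $\bt=t$. Then $\bs_L=\varphi+\hbar\nabla_{x_L}$, where $\varphi=s_L+O(\hbar)$ is a series of meromorphic functions, and $\nabla_{x_L}=-\frac N2(t\partial_t+\frac12)$. The operator
\[
\bI^2=\varphi^2+t^{-2}-\tfrac{N\hbar}2\big(2t\varphi\,\partial_t+(t\varphi)'\big)+\hbar^2\nabla_{x_L}^2
\]
is holomorphic. Hence so is $t\varphi$, and then so are $\varphi^2+t^{-2}$ and $\varphi^2-s_L^2$. Since $t(\varphi+s_L)$ is invertible, $(\varphi-s_L)\,dx_L$ is holomorphic. So the pair is of kind (x).

Now undo the moves \eqref{Moves} one at a time. By Lemma~\ref{Local}, goodness can only be lost when we undo $\hat\psi_{f_j}$ with $f_j$ non-constant, and only in two situations.

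In the first, the pair is of kind (h) and $f_j(s_j)=\partial_zs_j=0$ at $p$. Kind (h) arises only from kind (h) by holomorphic moves, so $(x_j,s_j)$ is holomorphic in $(z,\beta)$ there. We have excluded this.

In the second, the pair is of kind (x) and $s_j(p)$ is finite. Then $Z_j(p)$ is $0$ or $\infty$. The value $\infty$ is impossible, since $h_j(Z_j,s_j)=h_0(z^N,S(z))$ is finite and the word is reduced. The value $0$ would give $Z_L(p)=0$, whereas by \eqref{Solution} and \eqref{AngleInv} the function $Z_L$ has no zeroes outside $Q$.
\end{proof}

For such $\beta$, meromorphic $x$-frames exist near every point of $\C$. They agree up to constants, and these cancel in the formulae of Proposition~\ref{Det}. So all $\omega_{g,n}$ extend meromorphically to $\C^n$. For $2g-2+n>0$ they have no poles on the diagonals, as they are power series near the origin. By \eqref{Good} they are holomorphic away from $\mc P$. At $a\in\mc P$ the operator $\G\D$ is holomorphic, and so is $\mc M\mc W_n$ by Lemma~\ref{Loop}. In summary, for $2g-1+n>0$,
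\begin{equation}\label{Poles}
\text{$\omega_{g,n+1}(\cdot,z_{\set n})$ has poles only in $\mc P$, with the same principal parts as $\bar\omega_{g,n+1}$.}
\end{equation}

\subsection{The point at infinity}
At time zero, all pairs in \eqref{Moves} are of kind (x) at $\infty$. This follows from Lemma~\ref{Local}, because each $Z_j$ has a pole, and each $s_j$ either has a pole or is a constant with $f_j(s_j)\neq0$.

\begin{proposition}\label{InfAlg}
In type $Z$, and in type $s$ with $\deg F=1$, the spectral curve is rational, and the Hurwitz pair is good at $\infty$ for almost all $\beta$.
\end{proposition}

\begin{proof}
In both cases \eqref{Solution} keeps $Z_L$ and $s_L$ polynomial and does not change the $x$-frames. If all $f_j$ are constant, we are done. Otherwise let $j$ be the last index with $f_j$ non-constant. It equals $L$ in type $Z$ and $L-1$ in type $s$.

The pair $(\bx_j,\bs_j)$ is of kind (x). For almost all $\beta$ we have $\deg s_j\geq\deg Z_j>0$, since $s_j$ contains the $\beta$-dependent term $N\beta Z_LF'(Z_L)$, respectively $-R_L(Z_{L-1})$. By descending induction, $Z_i$ is bounded and $s_i$ has a pole at $\infty$ for all $i<j$. By Lemma~\ref{Local}, all remaining pairs are of kind (y).
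\end{proof}

In the remaining cases $\deg G\geq2$, and $\infty$ is in general an essential singularity. We replace regularity by an estimate.

\begin{proposition}\label{InfTrans}
Let $\deg G\geq2$. For almost all $\beta$ there is a set of radii $r$, of lower density greater than $\frac12$, along which
\[
\oint_{|z|=r}\big|\omega_{g,n+1}(z,z_{\set n})\big|=O(\log r)
\]
whenever $2g-1+n>0$ and $z_1,\dots,z_n\notin\mc P$ are distinct.
\end{proposition}

For the proof we consider families of discs whose centres $z_*$ tend to infinity. Each has an affine coordinate $\tau$ in which it is the unit disc, and a star denotes the value at the centre. We freely shrink the discs by a constant factor.

An operator is $O(\varepsilon)$ if each of its $\hbar$-coefficients, written in $\tau$, has bounded order and holomorphic coefficients that are $O(\varepsilon)$ on compact subsets. It is \emph{$Y$-bounded} if it is $O(1)$ as a series in $\hbar/Y$. This property is preserved by products and by applying bounded families of holomorphic functions.

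\begin{lemma}\label{Quant}
Let $Y\gtrsim1$. Suppose that $\bx-x_*$ and $(\by-y_*)/Y$ are $Y$-bounded, and that $|dx/d\tau|\asymp1$. Then there is an $x$-frame of the form $1+O(1/Y)$. If moreover $\bx-x$ and $\by-y-\hbar\nabla_x$ are $O(\varepsilon)$ with $\varepsilon Y\leq1$, it is $1+O(\varepsilon Y)$.
\end{lemma}

\begin{proof}
The pair $(\bx-x_*,(\by-y_*)/Y)$ is canonical for the parameter $\hbar/Y$. The construction in Lemma~\ref{Frames}(a) uses only derivatives, division by $dx/d\tau$, and one integration, so it gives a $Y$-bounded frame. Under the further hypothesis it gives $\D'=1+O(\varepsilon)$ and $\varphi=O(\varepsilon Y)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{InfTrans}]
Let $\beta\neq0$ be as in Proposition~\ref{Finite}, and put $r=|z_*|$. By \eqref{Solution} we have $\theta\sim\gamma z^\nu$ with $\nu>0$, and $\theta'$ is algebraic. We use \emph{large} discs, of radius comparable to $r$, and \emph{small} discs, of radius comparable to $\delta=r^{1-\nu}$. Let $\D_1$ be an $x$-frame of $(\bx_L,\bs_L)|_{\beta=0}$ that is holomorphic at $\infty$. Call a frame \emph{slow} if it equals $\D_2\D_1$ with $\D_2=O(1)$ on large discs.

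\medskip
\emph{Step 1: $(\bth,\bI)$ has slow $x$- and $y$-frames.}
The $y$-frames do not depend on time, so we first work at time zero. Conjugating by $\D_1$, we may assume $\bZ_L=Z_L$ and $\bs_L=s+\hbar\nabla$, where $s=s_L$ and $\nabla=\nabla_{x_L}=O(1)$. In type $s$, the operator $\G$ is $O(1)$ by Lemma~\ref{Frames}(c), so there is a slow $y$-frame.

In type $s^2+Z$, we claim that $s=O(I^2)$. In the canonical coordinates $\log z$ and $\varepsilon=s_0-S(z)$ on the plane,
\[
2Ns_L=\partial_\varepsilon h_0\cdot z\partial_z\log Z_L-z\partial_zh_0\cdot\partial_\varepsilon\log Z_L .
\]
The polynomials $h_0$ and $Z_L$ have the Painlev\'e property and are not constant on $\varepsilon=0$. By Lemma~\ref{Divis}, $\partial_\varepsilon h_0=O(h_0)$ and $\partial_\varepsilon Z_L=O(Z_L)$ there. Since $h_0=I^2$, the claim follows.

So $Y=|I_*|^2/\max(|I_*|,|s_*|)\gtrsim1$. The expansion $\bI^2=I^2+\hbar(s\nabla+\nabla s)+\hbar^2\nabla^2$ shows that $\bI/I_*$ is $Y$-bounded. We check that $I_*(\bth-\theta_*)/Y$ is $Y$-bounded too. If $s=O(I)$, use \eqref{AngleDef} with a sign for which $|I\mp s|\asymp|I|$. Otherwise $I=o(s)$ and $Z_L\sim-s^2$. Then $\cosh(N\bth/2)=\bI^{1/2}Z_L^{-1/2}\bI^{1/2}$ is $I_*/s_*$ times a $Y$-bounded operator, and we invert $\cosh$ near one of its zeroes. Lemma~\ref{Quant}, applied to $(\bI/I_*,-I_*\bth)$, now gives a slow $y$-frame.

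At time $\beta$, both $d\theta/d\tau$ and $dI/d\tau$ are large and asymptotic to monomials in $z$. So $\G^{-1}=O(1)$, and the $x$-frame is slow as well.

\medskip
\emph{Step 2: two simplifications.}
When we undo \eqref{Moves}, the polynomial $R_1$ does not affect the $x$-frames, so we drop it. Put $\rho=\deg R_L$ and $M=\sum_{j<L}\deg f_j$.

Call the case $\rho M=1$ \emph{exceptional}. In it, $L=2$, and $f_1$ and $R_2$ are linear. By \eqref{Trick}, the $x$-frames of $(\bx_0,\bs_1)$ are those of $(\bZ_1^{-1/2}(\bs_1-c)\bZ_1^{-1/2},-\bZ_1/N)$, where $c$ is the root of $f_1$. The linear term of $R_2$ only shifts the first operator by a constant. So in this case we also drop that term, and set $\rho=0$.

\medskip
\emph{Step 3: the circles.}
At time $\beta$, all $Z_j$, $s_j$ and $\partial_qZ_j$ are rational functions of $q=e^{N\theta}$ and $I$. Their zeroes and poles in $q$, other than $0$ and $\infty$, are finitely many Puiseux series $q_i(I)$. Call $z$ \emph{bad} if $q=q_i(I)$ there for some $i$.

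On a large disc, $N\theta-\log q_i$ is injective, with $z$-derivative comparable to $1/\delta$. So there are $O(r/\delta)$ bad points with $r\leq|z|\leq2r$. For small $c>0$, the radii whose circle stays at distance at least $c\delta$ from all bad points therefore have lower density greater than $\frac12$. We take $z_*$ on such a circle. On small discs we then have
\[
|q/q_i-1|\gtrsim1,\qquad I/I_*\to1,\qquad|d\theta/d\tau|\asymp1 .
\]
In type $s^2+Z$ we choose the sign of $I$ so that $|q_*|\leq1$.

It suffices to prove our bounds along a subsequence of any sequence of centres. For each function $P$ listed above, we may thus assume that $P(q_*v,I_*)/P_*$ converges to a rational function $\bar P(v)$ without zeroes or poles near $v=1$. In particular, $|P|\asymp|P_*|$ on small discs. As $\partial_qZ_j$ is on the list, Hurwitz's theorem gives
\begin{equation}\label{Nonconst}
|dx_j/d\tau|\asymp1\quad\text{whenever $\bar Z_j$ is not constant.}
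\end{equation}

\medskip
\emph{Step 4: the Hurwitz pair has an $x$-frame $\D_3\D_2\D_1$ with $\D_3=O(1)$ on small discs.}
According to the type,
\[
(Z_L,s_L)=(q,I)\qquad\text{or}\qquad(Z_L,s_L)=\Big(\frac{4I^2q}{(1+q)^2},\ I\,\frac{1-q}{1+q}\Big).
\]
In both cases $|s_L|\asymp|I|$, the limit $\bar s_L$ is finite and non-zero at $v=0$, and $\bar Z_{L-1}=\bar Z_L\bar s_L^{-\deg f_L}$ has a simple zero there. After conjugation by the slow $x$-frame of $(\bth,\bI)$, the operators $\bx_{L-1}-x_{L-1,*}$ and $\bs_L/I_*$ are $|I_*|$-bounded. By \eqref{Nonconst} and Lemma~\ref{Quant}, a further factor $O(1)$ gives an $x$-frame of $(\bx_{L-1},\bs_L)$, and so of $(\bx_{L-1},\bs_{L-1})$. In type $s$ this factor is $1$. If $L=1$, we are done.

Let $L\geq2$, conjugate by this frame, and put $Y=\max(|I_*|,|Z_{L-1,*}|^\rho)$. We may assume that
\[
s_{L-1}/Y\to\alpha\,\bar s_L+\alpha'\bar Z_{L-1}^{\,\rho},\qquad(\alpha,\alpha')\neq(0,0),
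\]
with $\alpha'=0$ if $\rho=0$. The behaviour at $v=0$ shows that this limit is not identically zero. So $|s_{L-1}|\asymp Y$, by Hurwitz's theorem.

If $L\geq3$, then $Z_{L-1}=O(Y)$, and by descending induction $Z_j=O(1)$ and $s_j=s_{L-1}+O(1)$ for $j\leq L-2$. For any $L\geq2$ it follows that $\bx_0-x_{0,*}$ and $\bs_0/Y$ are $Y$-bounded, and that
\[
\bar Z_0=\bar Z_{L-1}\,\bar s_{L-1}^{\,-M}.
\]
If $\alpha\neq0$, this function has a simple zero at $v=0$. If $\alpha=0$, it equals $\bar Z_{L-1}^{\,1-\rho M}$, with $\rho M\neq1$. So it is not constant, and Lemma~\ref{Quant} gives a last factor $1+O(1/Y)$.

\medskip
\emph{Step 5: for a large constant $C$, we can take $\D_3=1+O(\delta/r)$ whenever $\big|\log|q_*|\big|\geq C\log r$.}
Define a \emph{model pair} from $(\bth,\bI)$ by replacing each $R_j$ with $R_j(0)$, and $\sech$ and $\tanh$ in \eqref{AngleInv} with $2e^{N\bth/2}$ and $-1$. By \eqref{BCH}, it has the form $(\bth+\chi(\bI),\bI+\text{const})$. Here $\chi=\sum_g\hbar^{2g}\chi_g$, the function $\chi_0'$ is rational and $O(1/I)$, and $\chi_g=O(1/I^2)$ for $g\geq1$. By Step 1 and Lemma~\ref{Frames}(b),(c), the model pair has a slow $x$-frame.

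Suppose $|q_*|\leq r^{-C}$, and conjugate by this frame. On small discs all $\bZ_j$ are $O(|q_*I_*^2|)$, and the Hurwitz pair differs from the model pair by $O(|q_*I_*^2|)$. The second part of Lemma~\ref{Quant}, with $Y=|I_*|$, gives $\D_3=1+O(|q_*I_*^3|)$.

The case $|q_*|\geq r^C$ occurs only in type $s$. If $L=1$, or in the exceptional case, our simplified pair is the model pair, and $\D_3=1$. Otherwise Step 4 gives $\D_3=1+O(1/Y)$ with $Y\gtrsim|q_*|$. In all cases the claim holds for large $C$.

\medskip
\emph{Step 6: the estimate.}
Since $\D_1$ is holomorphic at $\infty$ and the other two factors are bounded, $K(z,z_i)$ and $K(z_i,z)$ are $O(1/r)\sqrt{dz}$ on our circles. By Proposition~\ref{Det}, $\omega_{g,n+1}=O(r^{-2})\,dz$ for $n\geq1$.

For $n=0$, the factors $\D_1$, $\D_2$ and $\D_3=1+O(\eta)$ contribute $O(r^{-2})\,dz$, $O(1/r)\,dz$ and $O(\eta/\delta)\,dz$ to $K|_\Delta$. So $\omega_{g,1}$ is $O(1/\delta)\,dz$ on the whole circle, and $O(1/r)\,dz$ where Step 5 applies. Because $\theta\sim\gamma z^\nu$, the remaining part consists of boundedly many arcs of length $O(\delta\log r)$. This proves the proposition.
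\end{proof}

\subsection{The final proof}\label{Final}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $W$ be admissible. We have seen that (1) holds, and that \eqref{Poles} holds on $\C$ for almost all $\beta$. In the situation of Proposition~\ref{InfAlg}, it holds on all of $\PP^1$. A rational differential is the sum of its principal parts, and this is \eqref{TR}.

If $\deg G\geq2$, Cauchy's formula shows that $\omega_{g,n+1}(z_0,z_{\set n})$ differs from the sum of its principal parts in $|z|<r$ by
\[
\frac{dz_0}{2\pi i}\oint_{|z|=r}\frac{\omega_{g,n+1}(z,z_{\set n})}{z-z_0}.
\]
By Proposition~\ref{InfTrans}, this is $O(r^{-1}\log r)$ along the chosen radii. To obtain \eqref{TR}, it remains to see that $\infty\notin\mc P$. The function $q$ is transcendental over $\C(z)$, so $dy$ can only be rational if $y$ does not depend on $q$. Then $\dot y=0$, so $H$ depends only on $s$, and $dx$ has a pole at $\infty$. Thus $(W,S)$ satisfies topological recursion.

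Condition (1) implies (2) by Proposition~\ref{Necessary} and Theorem~\ref{Words}. Condition (2) implies (3), because Theorem~\ref{Words} lets us replace any word by a reduced one. We have just seen that (3) implies (1).

Next, suppose that $W$ and $W'$ have the same dequantisation and both satisfy topological recursion. Their multidifferentials agree for almost all $\beta$, and so for all $\beta$ by continuity. Normalise both symbols to vanish at the origin, and suppose that they first differ by $\hbar^{2g}U(z,s)$. By Lemma~\ref{Transport}, their frames first differ by $\hbar^{2g-1}\int_0^\beta U(X,y)\,d\beta$. By Proposition~\ref{Det},
\[
0=\omega'_{g,1}-\omega_{g,1}=d\int_0^\beta U(X,y)\,d\beta .
\]
So $U(X,y)$ does not depend on $z$, and equals $U(0,0)=0$. By \eqref{Jac}, the points $(X,y)$ fill an open set, so $U=0$. Hence $W=W'$, which proves the uniqueness in (3).

Finally, if $(W,S)$ satisfies topological recursion, then (1) holds. So $H$ has an admissible quantisation, and by the previous paragraph this is $W$.
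\end{proof}

\section{Rational data}\label{RatSec}

Section~\ref{Heis} and Lemma~\ref{Local} apply unchanged when the coefficients $w_k$ and the function $S$ are rational and regular at the origin. This gives the following statement. For $F(Z)=Z$ and $f$ without repeated factors, it is the generic case of \cite[Theorem 7.1]{HK26}.

\begin{proposition}\label{Rational}
Let $N\geq1$, and let $F$ be a non-constant polynomial. Let $f$ and $S$ be non-zero rational functions with $f(0)\neq\infty$ and $S(0)=0$. Assume that no finite pole of $f$ is a critical value of $S$, and that $S(\infty)$ is not a finite zero or pole of $f$. Then
\[
\hat H=F\big(z^N\hat f(\hat s+\tfrac{N\hbar}2)\big),
\]
with $\hat f$ as in \eqref{fhat}, satisfies topological recursion on a rational spectral curve.
\end{proposition}

\begin{proof}
The Hurwitz pair is obtained by three moves: add $\hat\psi_f(\by)$ to $\bx$, add $N\beta\bZ_1F'(\bZ_1)$ to $\by$, and subtract $\hat\psi_f(\by)$ from $\bx$. It suffices to show that it is good at every $p\in\PP^1$, for almost all $\beta$. Where $p$, $S(p)$ and $f(S(p))$ are finite, the proof of Proposition~\ref{Finite} applies.

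At a pole of $S$, the initial pair is of kind (y) by Lemma~\ref{Frames}(c). For almost all $\beta$ the pole of $y$ survives the second move, so the pair stays of kind (y).

At the remaining points, $S$ is finite and $Z_1=z^Nf(S)$ has a pole. By our assumptions and Lemma~\ref{Local}, the first move produces kind (x). The second gives $y$ a pole, so the pair is of kind (y), and the third preserves this.
\end{proof}

\begin{remark}
The condition on $S(\infty)$ cannot be dropped. For $H=z^2s$ we have $\mc L=0$, so $\omega_{0,3}=0$. For $S=z/(1+z)^3$ and $\beta\neq0$, however, $\infty$ is a simple zero of $dx$ at which $dy$ is holomorphic and non-zero. So \eqref{TR} would give $\omega_{0,3}\neq0$.
\end{remark}

\end{document}
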